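\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}{Claim}[lemma]
\newcommand{\w}{\omega}
\newcommand{\sm}{\setminus}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{Minimum $K_{s,t}$-saturated graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $s\ge2$, all sufficiently large $t$, and $n\ge n_0(s,t)$, we determine exactly the minimum number of edges in a $K_{s,t}$-saturated graph on $n$ vertices. In particular, $sat(n,K_{2,t})=n-1+\lceil (t-1)(n-1)/2-t^2/8\rceil$ in this range.
\end{abstract}
\maketitle

\section{Introduction}

Our graphs are finite and simple. For a graph $G$ with vertex set $V$, we write $N(x)$ and $d(x)$ for the neighborhood and the degree of $x$. For $S\subseteq V$, let $N_S(x)=N(x)\cap S$ and $d_S(x)=|N_S(x)|$, and let $\Gamma(S)$ be the set of common neighbors of $S$. The number of edges inside $S$ is $e(S)$, and the number between disjoint sets $S,T$ is $e(S,T)$. We say that $S$ is \emph{complete} to $T$ if $T\subseteq\Gamma(S)$. For a function $f$ on vertices, $f(S)=\sum_{x\in S}f(x)$.

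A graph is \emph{$H$-saturated} if it is edge-maximal among the $H$-free graphs on its vertex set. The least number of edges in such a graph on $n$ vertices is $sat(n,H)$. Erd\H{o}s, Hajnal, and Moon \cite{EHM} found this number for complete graphs. K\'aszonyi and Tuza \cite{KT} found it for stars and showed that it is always $O(n)$. See \cite{survey} for a survey.

For complete bipartite graphs, Ollmann \cite{O} and Tuza \cite{T} proved $sat(n,K_{2,2})=\fl{(3n-5)/2}$. Pikhurko and Schmitt \cite{PS} obtained the asymptotics for $K_{2,3}$, and Chen \cite{C} proved $sat(n,K_{2,3})=2n-3$ for $n\ge5$. Huang, Lei, Shi, and Zhang \cite{HLSZ} showed $sat(n,K_{3,3})\le 3n-9$ for $n\ge9$, and proved the matching lower bound for graphs of minimum degree $2$ or $5$.

Bohman, Fonoberova, and Pikhurko \cite{BFP} determined the asymptotics for every complete multipartite graph. For $s\le t$ and large $n$, their construction gives
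\begin{equation}\label{bfp}
sat(n,K_{s,t})\le\binom{s-1}2+(s-1)(n-s+1)+\Big\lceil\frac{(t-1)(n-s+1)}2-\frac{t^2}8\Big\rceil .
\end{equation}
They proved that this is correct up to an additive constant when $s<t$. Mohammadian, Poursoltani, and Tayfeh-Rezaie \cite{MPT} extended the constant error term to all complete multipartite graphs. To our knowledge, $K_{2,2}$ and $K_{2,3}$ were the only complete bipartite graphs, other than stars, for which the exact value was known for large $n$. We find the exact value for every $s$ and all large $t$.

\begin{theorem}\label{main}
For every $s\ge2$ there is $t_0(s)$ such that, for $t\ge t_0(s)$ and $n\ge n_0(s,t)$,
\[
sat(n,K_{s,t})=(s-1)(n-s+1)+\Big\lceil\frac{(t-1)(n-s+1)}2-\frac{t^2}8\Big\rceil-\Big\lfloor\frac{(s-2)^2}8\Big\rfloor+\varepsilon,
\]
where $\varepsilon=1$ if $s\equiv2\pmod4$, $s\ge6$, and $t$ is odd, and $\varepsilon=0$ otherwise.
\end{theorem}

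Thus, in this range, \eqref{bfp} is sharp for $s=2$ and for no other $s$. For $(s,t)=(2,3)$ the formula gives Chen's value $2n-3$. Some hypothesis on $t$ is necessary, since for $K_{3,3}$ the formula gives $3n-7$. Our proof does not give a reasonable value of $t_0(s)$, and small cases such as $K_{2,4}$ and $K_{3,3}$ remain open.

Section 2 contains the constructions, and Section 3 collects properties of $K_{s,t}$-saturated graphs. The lower bound is proved in Sections 4--6.

\section{Extremal graphs}

In this section, we prove the upper bound. Throughout the paper, $p=s-1$ and $k=t-1$. Put
\[
D(G)=(2p+k)(n-p)-2e(G),\qquad D^*=\fl{t^2/4}+2\fl{(s-2)^2/8}-2\varepsilon .
\]
The value in Theorem \ref{main} is $\lceil((2p+k)(n-p)-D^*)/2\rceil$. So we must find a $K_{s,t}$-saturated graph with $D(G)\ge D^*-1$, and show that every such graph has $D(G)\le D^*$.

As in \cite{C}, we count edges by weights. Given a $p$-set $P\subseteq V$, let $\w(u)=2p+k-d(u)-d_P(u)$ for $u\notin P$. Then
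\begin{equation}\label{weights}
D(G)=\w(V\sm P)-2e(P).
\end{equation}
We shall also use the identity
\begin{equation}\label{ident}
\fl{(t-2p)^2/4}+p(k-p)+\fl{s^2/4}=\fl{t^2/4}+\fl{(s-2)^2/4}.
\end{equation}

Let $u,u'$ be nonadjacent. A \emph{link from $u$ to $u'$} is a pair $(X,Y)$ with $X\subseteq N(u)$, $Y\subseteq N(u')$, $|X|=k$, $|Y|=p$, and $X$ complete to $Y$. A graph is $K_{s,t}$-saturated exactly when any $s$ vertices have at most $k$ common neighbors and any two nonadjacent vertices have a link in at least one direction.

\begin{lemma}\label{filler}
Let $k\ge4p$ and let $m$ be large. There is a graph on $m$ vertices that contains $K_{p,k}$, in which any $s$ vertices have at most $k-p$ common neighbors, and in which all degrees are $k$, except that one degree is $k-1$ if $km$ is odd.
\end{lemma}

\begin{proof}
For one component, take $p$-sets $T_1,T_2$ and copies $X_1,X_2$ of $\mathbb Z_k$. Make $T_i$ complete to $X_i$, and join $a\in X_1$ to $b\in X_2$ unless $b-a\in\{1,\dots,p\}$. This graph is $k$-regular and bipartite. A vertex of $X_i$ and a vertex of $T_{3-i}$ have $k-p$ common neighbors. Any $s$ vertices of $X_i$ together miss at least $2p$ vertices of $X_{3-i}$, so they have at most $k-p$ common neighbors.

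On the other vertices, take a graph of girth at least $5$ and maximum degree at most $k$ with as many edges as possible. Suppose that two vertices $x,x'$ have degree below $k$, or that a vertex $x=x'$ has degree below $k-1$. Every vertex far from $x$ has degree $k$ by maximality, so there is an edge $ab$ at distance at least $4$ from $x$ and $x'$. Replacing $ab$ by $xa$ and $x'b$ contradicts maximality.
\end{proof}

\begin{lemma}\label{upper}
For $t\ge4s$ and large $n$, there is a $K_{s,t}$-saturated graph $G$ on $n$ vertices with $D(G)\ge D^*-1$.
\end{lemma}

\begin{proof}
Partition $V$ into $P,Z,U,L,F$, with $|P|=p$, $|Z|=k-p$, $|U|=k$, and $|L|=\ell=\fl{t/2}-p$. Let $A=L\cup U\cup F$, and fix a $p$-set $W\subseteq U$. The edges are as follows.
\begin{itemize}
\item $P$ is complete to $A$, $Z$ is complete to $U$, $W$ is complete to $L$, and $L$ is a clique.
\item $G[Z]$ is $p$-regular, except that if $p(k-p)$ is odd, one vertex $z_0$ has degree $p-1$ in $G[Z]$ and is joined to one vertex of $P$.
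\item $G[U]$ consists of a clique of order $r=\fl{s/2}$ and a $p$-regular graph on the other $k-r$ vertices. If $p(k-r)$ is odd, one of the latter vertices has degree $p-1$ there and is joined to one vertex of the clique. This is the $K_{1,s}$-saturated graph of \cite{KT}.
\item $G[F]$ is given by Lemma \ref{filler}. If it has a vertex of degree $k-1$, that vertex is joined to one vertex of $L$.
\end{itemize}

We check that an $s$-set $T$ has at most $k$ common neighbors. Suppose that $T$ meets $P$. Then $\Gamma(T)\subseteq A\cup\{z_0\}$, and every vertex outside $P$ has at most $k$ neighbors in $A$. Moreover, if $z_0\in\Gamma(T)$, then $T$ contains a vertex of $U$, which has fewer than $k$ neighbors in $A$. Now let $T\cap P=\emptyset$. Vertices of $L$ have degree at most $k$, so let $T\cap L=\emptyset$ as well. If $T\subseteq Z$, then $\Gamma(T)=U$. If $T\subseteq U$, then $\Gamma(T)=P\cup Z$. If $T\subseteq F$, Lemma \ref{filler} applies. If $T$ meets two of $Z,U,F$, then $|\Gamma(T)|\le2p$.

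Next we find the links. There is a link $(N_A(u),P)$ from any $u\in F\cup Z$ to any nonadjacent vertex of $A$. There is a link $(P\cup Z,W)$ from $U\sm W$ to $L$. Of two nonadjacent vertices of $U$, one, say $x$, has $d_U(x)=p$, and $(P\cup Z,N_U(x))$ is a link to $x$. For $z\in Z$, the pair $(U,N(z)\sm U)$ is a link to $z$ from any nonadjacent vertex of $P\cup Z$. Finally, the $K_{p,k}$ in $G[F]$ links any two vertices of $P$.

Let $\varepsilon_1,\varepsilon_2,\varepsilon_3\in\{0,1\}$ count the three exceptional edges, in the order listed. Then $\w(F)=0$ and
\[
\w(Z)=p(k-p)-\varepsilon_1,\quad \w(U)=\fl{s^2/4}-\varepsilon_2-p\ell,\quad \w(L)=\ell(t-\ell-p)-\varepsilon_3 .
\]
By \eqref{weights} and \eqref{ident}, $D(G)=\fl{t^2/4}+\fl{(s-2)^2/4}-\varepsilon_1-\varepsilon_2-\varepsilon_3$. The sum $\varepsilon_1+\varepsilon_2$ is $0$ for odd $s$ and $1$ for $s\equiv0\pmod4$. For $s\equiv2\pmod 4$ it is $0$ if $t$ is even and $2$ if $t$ is odd. Hence $D(G)=D^*-\varepsilon_3$, unless $s=2$ and $t$ is odd.

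In that case take $U=Z=W=\emptyset$ and $\ell=\fl{t/2}$, which is the construction of \cite{BFP}. The same checks apply, and $D(G)=\fl{t^2/4}-\varepsilon_3=D^*-\varepsilon_3$.
\end{proof}

\section{Properties of $K_{s,t}$-saturated graphs}

In this section, $G$ is $K_{s,t}$-saturated and $2\le s\le t$. We use Ramsey's theorem and two other classical results. By \cite{KST}, a $K_{s,t}$-free graph on $m$ vertices has $o(m^2)$ edges. By the sunflower lemma \cite{ER}, every long enough list of sets of bounded size contains any prescribed number of members whose pairwise intersections all equal one set, the \emph{kernel}. The parts of these members outside the kernel are the \emph{petals}.

The first proof is close to the arguments of \cite{BFP,MPT}. We include it because we need this exact conclusion.

\begin{proposition}\label{core}
Fix $s,t$, let $n$ be large, and let $2e(G)\le(2p+k)n$. Then there is a $p$-set $P$ such that every vertex outside $P\cup\Gamma(P)$ has exactly $k$ neighbors in $\Gamma(P)$.
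\end{proposition}

\begin{proof}
In this proof, constants depend on $s$ and $t$. Let $\gamma=2p+k$. Call a vertex a \emph{hub} if its degree is at least $(p+2)(\gamma+1)$, and \emph{small} if its degree is at most $\gamma$.

Any large enough set of small vertices contains a large independent subset whose neighborhoods form a sunflower. The kernel then consists of hubs. By \cite{KST}, some two petals have no edge between them, so a link between the two corresponding vertices has one side inside the kernel. Hence the kernel has at least $p$ elements, and one of the two neighborhoods contains both sides of the link. This has two consequences.
\begin{enumerate}
\item[(a)] All but $O(1)$ small vertices are \emph{typical}: their neighborhood contains a $K_{p,k}$ one of whose sides consists of hubs.
\item[(b)] Only $O(1)$ different $p$-sets occur as the set of all hubs adjacent to a small vertex. Let $\Omega$ be the union of these sets.
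\end{enumerate}

Let each edge distribute a charge of $2$. An edge from a hub to a non-hub gives the hub $0$ if the hub is in $\Omega$, and $1/(p+2)$ otherwise, and gives the rest to the non-hub. Every other edge gives $1$ to each end. A vertex outside $\Omega$ that is not small receives at least $\gamma+1$. A typical vertex adjacent to more than $p$ hubs receives at least $p+k+(p+1)^2/(p+2)=\gamma+1/(p+2)$. A typical vertex $x$ adjacent to exactly $p$ hubs receives $d(x)+p\ge\gamma$; call it \emph{tight} if $d(x)=p+k$. The total charge is at most $\gamma n$, so all but $O(1)$ vertices are tight.

The $p$ hubs adjacent to a tight vertex are complete to its other neighbors. So adjacent tight vertices are adjacent to the same hubs. Choose a tight vertex $y$ such that all vertices within distance $2$ of $y$ in the graph of non-hubs are tight. Let $P$ be the set of hubs adjacent to $y$. All these vertices have their neighborhoods inside $P\cup\Gamma(P)$.

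Let $z\notin P\cup\Gamma(P)$, and consider a link between $y$ and $z$. Its side in $N(z)$ is not contained in $P$. If its side in $N(y)$ were not contained in $P$ either, there would be a path of length $3$ from $y$ to $z$ avoiding $P$, contrary to the choice of $y$. So the side in $N(y)$ is $P$, and $z$ has at least $k$ neighbors in $\Gamma(P)$. It has no more, since $G$ is $K_{s,t}$-free.
\end{proof}

It is essential that the constant in the next lemma does not depend on $t$.

\begin{lemma}\label{twins}
For all $s$ and $c$ there is $c'$ with the following property. Let $T$ be an independent set with $|T|\ge c'$, such that $d(u)\le k+c$ and $|N(u)\triangle N(u')|\le c$ for all $u,u'\in T$. Then there are $u\in T$ and $X,Y\subseteq N(u)$ such that $|X|=k$, $|Y|=p$, $X$ is complete to $Y$, and one of $X,Y$ consists of vertices with more than $c$ neighbors in $T$.
\end{lemma}

\begin{proof}
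Fix $u_0\in T$ and apply the sunflower lemma to the sets $N(u)\triangle N(u_0)$. We obtain a set $S$ with $|S|\le k+2c$ and vertices $u_1,\dots,u_r\in T$ such that the sets $N(u_i)\triangle S$ are pairwise disjoint and have size at most $c$. Here $r$ is as large as we wish in terms of $s$ and $c$. Put $Q_i=N(u_i)\sm S$. We may assume that the sets $S\sm N(u_i)$ have equal size. Each vertex of $S$ is adjacent to all but at most one $u_i$, so no $u_i$ lies in $S$.

Let $S_0=\{a\in S:d_S(a)\ge k-c\}$. Any $s$ vertices of $S_0$ would have at least $(k-c-3sc)+(r-s)>k$ common neighbors. So $|S_0|\le p$. After discarding at most $p$ indices, $S_0\subseteq N(u_i)$ for all $i$. A link $(X,Y)$ from $u_i$ to $u_j$ has $|X\cap S|\ge k-c$, and hence $Y\subseteq S_0\cup Q_j$.

Order each $Q_i$, and fix a link for each pair. Color the pair by the direction of its link, by $Y\cap S_0$, and by the positions occupied by $X$ and $Y$ in the respective sets $Q_i$ and $Q_j$. By Ramsey's theorem, after renumbering and with $r$ still large, there is a link $(X_{ij},Y_j)$ from $u_i$ to $u_j$ for all $i<j$, where $Y_j$ and $X_{ij}\cap Q_i$ do not depend on $i$ and $j$, respectively. Moreover, one of the following cases holds for all $i<j$.

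If $Y_j\subseteq S_0$, take $u=u_1$, $X=X_{12}$, and $Y=Y_2$.

If $X_{ij}\subseteq S$, let $S'=S\cap\Gamma(Y_r)$. Then $|S\sm S'|\le2c$, so $S\sm N(u_i)\subseteq S'$ for some $i<r$. This gives $|S'|\ge k+|S\sm N(u_i)|$, and so $|S'\cap N(u_r)|\ge k$. Take $u=u_r$, $Y=Y_r$, and $X\subseteq S'\cap N(u_r)$.

Otherwise there are $a_i\in Q_i$ and $b_j\in Q_j$ with $a_i\in X_{ij}$ and $b_j\in Y_j$ for all $i<j$. Each of the last $s$ vertices $b_j$ is adjacent to all but at most $c$ vertices of $N(u_1)$, and to $a_2,\dots,a_{r-s}\notin N(u_1)$. They have at least $k-sc+r-s-1>k$ common neighbors, a contradiction.
\end{proof}

\begin{lemma}\label{digraph}
Let $T$ be a digraph in which each vertex is joined, in at least one direction, to all but at most $m$ other vertices. Suppose that, in some pseudometric, any two in-neighbors of a vertex are at distance at most $\rho$. If $|T|\ge5m+5$, then all but at most $m+1$ vertices lie within distance $2\rho$ of one vertex.
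\end{lemma}

\begin{proof}
Some vertex has a set $I$ of at least $2m+2$ in-neighbors. Fix $z_1\in I$, and let $I'$ be the set of vertices at distance more than $2\rho$ from $z_1$. No vertex has in-neighbors in both $I$ and $I'$. The vertices of $I$ with no in-neighbor in $I$ are pairwise unjoined, so at least $m+1$ vertices of $I$ have one. Every $z\in I'$ is joined to one of these, and the arc must point to $z$. Hence $z$ has no in-neighbor in $I'$. So $I'$ spans no arc, and $|I'|\le m+1$.
\end{proof}

\section{The vertices of positive weight}

In Sections 4--6, $s$ is fixed, $t$ is large, $n\ge n_0(s,t)$, and $G$ is a $K_{s,t}$-saturated graph with
\begin{equation}\label{assume}
D(G)>\fl{t^2/4}.
\end{equation}
From now on, the constants in $O(\cdot)$ depend only on $s$.

Take $P$ from Proposition \ref{core}. Let $A=\Gamma(P)$ and $B=V\sm(P\cup A)$. Every vertex outside $P$ has at most $k$ neighbors in $A$, and every vertex of $B$ has exactly $k$. Partition $A$ into
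\[
L=\{x\in A:d(x)<k\},\qquad F=\{x\in A:d_A(x)=k\},\qquad R=A\sm(L\cup F).
\]
For $z\in B$ let $q(z)=p-d_P(z)\ge1$. The weights are
\[
\w(x)=k+p-d(x)=k-d_A(x)-d_B(x)\quad(x\in A),\qquad \w(z)=2q(z)-d_B(z)\quad(z\in B).
\]
The vertices of positive weight are those of $L$, of $M=\{x\in R:d(x)<k+p\}$, and of $B^+=\{z\in B:\w(z)>0\}$. Put $\xi(u)=\max\{0,-\w(u)\}$ and $E=\xi(V\sm P)$. Then $d(u)\le k+2p+\xi(u)$ for $u\notin P$, and $\xi(u)=d_B(u)$ for $u\in F$.

No link starts at a vertex of $L$, so $L$ is a clique. Let $\ell=|L|$, let $W_y=N(y)\sm(L\cup P)$ for $y\in L$, and let $\lambda=\sum_{y\in L}|W_y|$. By \eqref{weights},
\begin{equation}\label{basic}
D(G)\le\ell(t-\ell)-\lambda-E+\w(M)+\w(B^+).
\end{equation}
Together with \eqref{assume}, this gives
\begin{equation}\label{basic2}
\lambda+E+(\ell-t/2)^2\le\w(M)+\w(B^+).
\end{equation}

Two vertices outside $P$ are \emph{partners} if they have at least $k$ common neighbors. In every link $(X,Y)$ we have $Y\cap L=\emptyset$. If the link starts in $R$ or ends in $B$, then $Y\ne P$, so $Y\sm P\neq\emptyset$. For nonadjacent $x\in R$ and $y\in L$, fix a link $(X(x,y),Y(x,y))$ from $x$ to $y$. Then $Y(x,y)\sm P$ is a nonempty subset of $W_y$ and consists of partners of $x$.

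\begin{lemma}\label{crude}
The numbers $E,\lambda,|R|,|B|$ are $O(k)$, and $\ell=k/2+O(\sqrt k)$. Also $W_y\ne\emptyset$ for every $y\in L$.
\end{lemma}

\begin{proof}
Summing the degrees over a set $S\subseteq V\sm P$ shows that
\begin{equation}\label{half}
\text{at most $O(|S|+E/k)$ vertices have $k/2$ or more neighbors in $S$.}
\end{equation}
In particular, a vertex $u$ has $O(k+\xi(u)+E/k)$ partners.

Let $T$ be $M$ or $B^+$. All but $O(k|T|)$ pairs in $T$ are nonadjacent. Each nonadjacent pair yields a triple $(u,w,u')$, where $u,u'\in T$, the vertex $w$ is a partner of $u$, and $u'\in N(w)\sm N(u)$. Given $u$ and $w$, there are at most $2p+\xi(w)$ choices for $u'$. If $T=M$, there are also at most $k$, because $d_A(w)\le k$. If $T=B^+$, then $u$ has fewer than $2p$ neighbors outside $A$. In that case, \eqref{half} with $S=N_A(w)$ shows that $w$ has only $O(k+E/k)$ partners in $T$. In both cases,
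\[
|T|^2=O\big((k+E/k)|T|+kE+E^2/k\big),\qquad\text{so}\qquad |T|=O\big(k+\sqrt{kE}+E/\sqrt k\big).
\]
The right side of \eqref{basic2} is at most $2p(|M|+|B^+|)$. As $k$ is large, we get $E=O(k)$, and then the bounds on $\lambda$ and $\ell$.

Some $y_0\in L$ has $|W_{y_0}|=O(1)$. Every vertex of $R$ lies in $W_{y_0}$ or has a partner there, so $|R|=O(k)$. Then $k|B|=e(A,B)\le\lambda+E+\sum_{x\in R}d(x)=O(k^2)$.

If $W_y=\emptyset$, then $R=\emptyset$, and $\w(B^+)\le k|B|\le\lambda+E$. Then \eqref{basic} gives $D(G)\le\ell(t-\ell)$, contrary to \eqref{assume}.
\end{proof}

\begin{lemma}\label{small}
The set $K=M\cup\{z\in B:d(z)<k+p\}$ has size $O(\sqrt k)$.
\end{lemma}

\begin{proof}
With $y_0$ as above, assign to each $u\in K\sm W_{y_0}$ a $p$-set $Y_0$: let $Y_0=Y(u,y_0)$ if $u\in M$, and $Y_0=P$ if $u\in B$. Classify these vertices by $Y_0$ and $N(u)\cap Y_0$. There are $O(1)$ classes. Let $T$ be one of them, so that $T\subseteq M$ or $T\subseteq B$.

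Each $u\in T$ has exactly $k$ neighbors in $\Gamma(Y_0)$ and fewer than $p$ other neighbors. Hence $u\notin\Gamma(Y_0)$, and $G[T]$ has maximum degree less than $p$.

Let $(X,Y)$ be a link from $u\in T$ to $u'\in T$. Since $d(u)<k+p$, there is $w\in Y\sm N(u)$; say that $w$ \emph{serves} $u$. As $u$ and $u'$ have the same neighbors in $Y_0\cup P$, we have $w\notin Y_0\cup P$. So $w$ has at most $k$ neighbors in $\Gamma(Y_0)$, and more than $k-p$ of them are neighbors of $u$. Thus $N(u)$ differs from $N(w)\cap\Gamma(Y_0)$ in at most $3p$ elements. No $N(u)$ with $u\in T$ contains $K_{p,k}$. By Lemma \ref{twins}, applied to an independent subset, $w$ serves only $O(1)$ vertices.

Only $O(k)$ vertices $w$ occur. If $T\subseteq M$, this follows from \eqref{half} with $S=N(w_0)\sm P$, where $w_0\in Y_0\sm P$. If $T\subseteq B$, then $w$ has a neighbor in $B$, so it lies in $B\cup L\cup R$ or has $\xi(w)\ge1$. Given $u$ and $w$, there are at most $2p+\xi(w)$ choices for $u'$. Therefore $T$ contains $O(k+E)=O(k)$ nonadjacent pairs, and $|T|=O(\sqrt k)$.
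\end{proof}

\section{The structure when $D(G)>\lfloor t^2/4\rfloor$}

In this section, we show that $G$ resembles the graph of Lemma \ref{upper}. Fix a constant $C$ that is large in terms of $s$, and let $t$ be large in terms of $C$. \emph{Almost all} means all but $O(k/C)$. Terms $o(k)$ may depend on $C$, and are absorbed in $O(k/C)$. Let
\[
J=F\cup\{w\notin P: d_A(w)>k-2p,\ d_B(w)\ge k^{1/4}\},\qquad R'=R\sm J .
\]
Each $w\in J\sm F$ has $\xi(w)\ge d_B(w)-2p$, so $|J\sm F|=o(k)$. Hence
\[
\sum_{z\in B}d_J(z)=\sum_{w\in J}d_B(w)\le\xi(J)+o(k).
\]
For $z\in B$ put $g(z)=\w(z)-d_J(z)$, and let $Z_0=\{z\in B\sm K:g(z)>0\}$. A vertex $z\in Z_0$ has $d(z)\ge k+p$, so $\w(z)\le q(z)$ and $g(z)\le q(z)-d_J(z)$. By \eqref{basic2} and Lemma \ref{small},
\begin{equation}\label{budget}
\lambda+\xi(R')\le g(Z_0)+o(k).
\end{equation}

\begin{lemma}\label{root}
There are $y\in L$ and $Z_1\subseteq B$ such that $W=W_y$ is a subset of $R$ of size $O(1)$, and:
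\begin{enumerate}
\item[(a)] each $w\in W$ has at least $k-O(k/C)$ neighbors in $Z_1$, and $O(k/C)$ neighbors outside $Z_1\cup L$;
\item[(b)] each $z\in Z_1$ has degree $k+p$, exactly $p$ neighbors in $P\cup W$, and no neighbor in $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $L_0=\{y\in L:|W_y|\le C\}$ contains almost all of $L$. Fix $y\in L_0$ for the moment. Call an edge $zx$ with $z\in Z_0$ and $x\in A$ \emph{good} if $x\in R\sm W_y$, $z\in X(x,y)$, and $z$ has no neighbor in $(W_y\cap B)\sm J$.

There are $k|Z_0|$ edges from $Z_0$ to $A$. At most $\lambda+E+O(Ck)$ of them fail the first condition. At most $\sum_{x\in R}(d(x)-k)=O(k)$ others fail the second, and at most $Ck^{5/4}$ fail the third. So all but $o(k^2)$ are good. If $z$ lies on a good edge and $Y$ is any $p$-set of common neighbors of $y$ and $z$ outside $L$, then
\begin{equation}\label{enough}
|Y\cap R'|\ge p-d_P(z)-d_J(z)\ge g(z).
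\end{equation}

Call $w\in R'$ \emph{rich} if it has at least $k+p$ neighbors outside $L$. Each good edge $zx$ sends $1/k$ to each of $g(z)$ common neighbors of $y$ and $z$ in $R'$. We choose rich vertices if there are $g(z)$ of them, and vertices of $Y(x,y)$ otherwise; this is possible by \eqref{enough}. Let $\mu(y,w)$ be the total received by $w$. Then
\begin{equation}\label{loads}
\mu(y,w)\le d_{Z_0}(w),\qquad \sum_{w\in W_y}\mu(y,w)\ge g(Z_0)-o(k).
\end{equation}
Call the edge $yw$ \emph{loaded} if $\mu(y,w)>k/3$. Let $r(w)$ be the number of $y\in L_0$ for which $yw$ is loaded.

\begin{claim}\label{pay}
$\sum_{w\in R'}\max\{0,r(w)-\xi(w)\}=O(k/C)$.
\end{claim}

Call $w\in R'$ \emph{bad} if $\xi(w)<r(w)$. A rich vertex has $\xi(w)\ge d_L(w)\ge r(w)$. So a bad vertex $w$ is not rich, and $d_R(w)+d_B(w)<k$. Consider a loaded edge $yw$. The good edges $zx$ with $x\in N(w)$ send $w$ at most $d_R(w)d_B(w)/k\le k/4$ in total. The good edges at any other $x$ send it at most $1$, and send nothing unless $x$ is a partner of $w$. Hence $w$ has at least $k/12$ nonadjacent partners in $R$.

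Since $E+\lambda=O(k)$, there is $c=O(1)$ such that at least $k/24$ of these partners satisfy $\xi(x)+d_L(x)\le c$. In particular, $w$ has at least $k-c$ neighbors outside $L$, so $r(w)-\xi(w)\le p+c$. Only $O(k/C)$ vertices outside $L\cup P$ have $d_L(w)>C$. It remains to bound the number of bad vertices with $d_L(w)\le C$ in terms of $s$ and $C$.

Suppose that there are many. As $|R|=O(k)$, some $x$ with $\xi(x)\le c$ is a nonadjacent partner of many of them. Each of these has degree less than $k+p+C$, and so has fewer than $p+C$ neighbors outside $N(x)$. Their neighborhoods therefore differ by bounded amounts, and they contain a large independent set $T$. Lemma \ref{twins} gives $w\in T$ and a complete bipartite graph in $N(w)$ with sides $X,Y$ of sizes $k,p$, such that one side consists of vertices with more than $C+p$ neighbors in $T$.

Since $d(w)<k+p+r(w)$, some $y$ for which $yw$ is loaded lies in $X\cup Y$. As $Y\cap L=\emptyset$, we have $y\in X$. Now $y$ has at most $C$ neighbors in $T$, so it is the vertices of $Y$ that have more than $C+p$ neighbors in $T$. They also have at least $k-C$ neighbors in $X\sm L$, and $X\cap T=\emptyset$. So every vertex of $Y\cap R'$ is rich. By \eqref{enough}, every good edge $zx$ for this $y$ with $z\in X$ sends only to rich vertices. Hence $\mu(y,w)\le|N(w)\sm X|<p+C$, a contradiction. This proves Claim \ref{pay}.

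\smallskip
Let $\xi'(w)=\max\{\xi(w),r(w)\}$. For $y\in L_0$ and $w\in W_y$, define $\pi(y,w)=1+\xi'(w)/r(w)$ if $yw$ is loaded, and $\pi(y,w)=1$ otherwise. By Claim \ref{pay} and \eqref{budget}, the sum of all $\pi(y,w)$ is at most $g(Z_0)+O(k/C)$. Choose $y\in L_0$ minimizing $\sum_w\pi(y,w)$, and put $W=W_y$. Since $|L_0|\ge k/2-O(k/C)$, we obtain $|W|=O(1)$ and
\begin{equation}\label{price}
\frac k2\sum_{w\in W}\pi(y,w)\le g(Z_0)+O(k/C)\le\sum_{w\in W}\mu(y,w)+O(k/C).
\end{equation}

If $yw$ is not loaded, then $\frac k2\pi(y,w)\ge\mu(y,w)+k/6$. If it is loaded, then $r(w)\le d_L(w)\le k/2+O(\sqrt k)$, and so
\[
\frac k2\pi(y,w)\ge k+\xi'(w)-r(w)-o(k)\ge\max\{k,\ d_{A\sm L}(w)+d_B(w)\}-o(k).
\]
The last maximum is at least $d_{Z_0}(w)\ge\mu(y,w)$. Comparing with \eqref{price}, we see that $yw$ is loaded for every $w\in W$, so $W\subseteq R$. We also see that (a) holds with $Z_0$ in place of $Z_1$, and that
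\[
\sum_{z\in Z_0}d_W(z)\le g(Z_0)+O(k/C).
\]
All but $o(k)$ vertices $z\in Z_0$ lie on a good edge $zx$. For these, $d_W(z)\ge|Y(x,y)\sm P|\ge q(z)\ge g(z)$. Hence almost all $z\in Z_0$ satisfy $d_W(z)=q(z)=g(z)$. Let $Z_1$ be the set of these vertices. The equality $g(z)=q(z)$ forces $d_J(z)=0$ and $d(z)=k+p$.
\end{proof}

\begin{lemma}\label{structure}
Put $U=R$. Then $|U|=k$, $|W|=p$, and there is a set $Z\subseteq B$ of at least $k-O(k/C)$ vertices, all with $N_A(z)=U$, such that:
\begin{enumerate}
\item[(a)] every link $(X,Y)$ with $|X\cap Z|\ge s$ has $Y\subseteq U$;
\item[(b)] every $x\in U$ has $d_A(x)\le k-2p$, and every $a\in L$ has $d_U(a)\ge p$;
\item[(c)] the set $S=\Gamma(W)$ satisfies $|S\sm(Z\cup L)|=O(k/C)$, and every $x\in U\sm W$ has exactly $k$ neighbors in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in R\sm W$, the set $X(x,y)$ lies in $N(w)$ for some $w\in W$. By Lemma \ref{root}(a), it contains at least $k-\ell-O(k/C)\ge k/3$ vertices of $Z_1$. So every $x\in R$ has at least $k/3$ neighbors in $Z_1$. Consequently every vertex of $A\sm L$ with more than $k-2p$ neighbors in $A$ belongs to $J$.

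Let $(X,Y)$ be a link from $z\in Z_1$ to $z'\in Z_1$. At least $k-p$ vertices of $X$ lie in $A$, and $z'$ has no neighbor in $J$. So $Y\cap A=\emptyset$, which means $Y=N(z')\sm A$. Fix $b\in N_B(z')$, which exists because $d_P(z')<p$. Then $|N_A(z)\triangle N_A(b)|\le2p$.

Apply Lemma \ref{digraph} to $Z_1$, with the links as arcs and with distance $|N_A(z)\triangle N_A(z')|$. All but $O(1)$ of the sets $N_A(z)$ with $z\in Z_1$ differ from one fixed $k$-set in at most $8p$ elements. The degrees in this $k$-set sum to at most $k^2+O(k)$, so $|Z_1|\le k+O(1)$. Thus each $w\in W$ is adjacent to almost all of $Z_1$.

A vertex of $Z_1$ has at least $k-\ell$ neighbors in $R$, so we can choose $x\in R\sm W$ with $d_L(x)=O(1)$. The set $Z_2=Z_1\cap X(x,y)$ then contains almost all of $Z_1$. By Lemma \ref{root}(b), $N(z)\cap(P\cup W)=Y(x,y)$ for all $z\in Z_2$. Hence $Y(x,y)=W\cup P_1$, where $P_1=N_P(z)$ for all $z\in Z_2$.

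Consider again a link $(X,Y)$ from $z$ to $z'$, now with $z,z'\in Z_2$. Since $P_1\subseteq Y$, we have $X\cap P=\emptyset$. If $X$ meets $B$, then $z$ and $z'$ are the ends of a path of length $3$ with inner vertices in $B\sm J$. Each vertex of $Z_2$ is in at most $p\sqrt k$ such pairs. For all other links, $N_A(z)=X=N_A(b)$. Applying Lemma \ref{digraph} to these links with $\rho=0$, we find that all but $O(\sqrt k)$ vertices of $Z_2$ have the same set $N_A(z)$. Let $Z$ be the set of these vertices, and let $U_0$ be their common neighborhood in $A$.

Any $s$ vertices of $Z$ are complete to $U_0\cup P_1$, and $|U_0|=k$. So $P_1=\emptyset$, $|W|=p$, and these $s$ vertices have no common neighbor outside $U_0$. Every vertex of $R$ has a neighbor in $Z$, so $R\subseteq U_0$. Also $U_0$ avoids $J\supseteq F$, and it avoids $L$ because $\ell-1+|Z|\ge k$. Hence $U_0=R=U$. This proves (a) and the first part of (b).

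Suppose that $a\in L$ has $d_U(a)<p$. Choose $x\in U\sm N(a)$ with $\xi(x)=O(1)$. Then $X(x,a)$ contains almost all of $Z$, and (a) gives a contradiction.

Finally, for $x\in U\sm W$, part (a) gives $Y(x,y)\subseteq N_U(y)=W$. So $x$ has $k$ neighbors in $S$, and it cannot have more. The bound on $S$ follows from Lemma \ref{root}(a).
\end{proof}

\section{The exact count}

In this section, we finish the proof of Theorem \ref{main}. We keep the notation of Lemma \ref{structure}, so that $A=L\cup U\cup F$.

\begin{lemma}\label{count}
$D(G)\le\fl{t^2/4}+\fl{(s-2)^2/4}$.
\end{lemma}

\begin{proof}
For $a\notin P$, let $h(a)=p$ if $a\in S$, and $h(a)=d_U(a)$ otherwise. We have $\w(w)=k-|N(w)\sm P|$ for $w\in W$. By Lemma \ref{structure}(c), we have $\w(x)=p-|N(x)\sm S|$ for $x\in U\sm W$. Hence
\[
\w(U)=pk+p(k-p)-h(V\sm P).
\]
For $z\in B$, let $\varphi(z)=|N(z)\sm U|$. Then $\w(z)-d_{L\cup F}(z)=2p-\varphi(z)-d_P(z)$. Also $\w(F)=-e(F,B)$ and $\w(L)\le\ell(t-\ell)-e(L,U)-e(L,B)$. Substituting into \eqref{weights}, we obtain
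\begin{equation}\label{final}
D(G)\le\ell(t-\ell)-\sum_{a\in L}\big(d_U(a)+h(a)\big)+p(k-p)+\theta_U+\theta_B,
\end{equation}
where
\[
\theta_U=\sum_{a\in U}\big(p-h(a)\big),\qquad
\theta_B=\sum_{z\in B}\big(2p-h(z)-\varphi(z)\big)-e(B,P)-2e(P)-h(F).
\]
By Lemma \ref{structure}(b), the sum over $L$ is at least $2p\ell$. Also $\ell(t-2p-\ell)\le\fl{(t-2p)^2/4}$. By \eqref{ident}, it suffices to show that $\theta_B\le0$ and $\theta_U\le\fl{s^2/4}$.

Let $F^*=\{a\in F:d_U(a)\ge p\}$. For $v\in P$, put $\varphi(v)=d_P(v)+d_B(v)+|F^*|$. Then
\begin{equation}\label{thetaB}
\theta_B=\sum_{a\in P\cup(B\cap S)}\big(p-\varphi(a)\big)-p^2-\sum_{z\in B\sm S}\big(d(z)-2p\big)-\big(h(F)-p|F^*|\big).
\end{equation}
The last two subtracted terms are nonnegative. Let $Q=\{a\in P\cup B:\varphi(a)<p\}$.

We claim that each $z\in Q\cap B$ is adjacent to every other $a\in Q$. Suppose not, and first let $(X,Y)$ be a link from $z$ to $a$. More than $k-p$ vertices of $X$ lie in $U$. Hence $Y$ avoids $L$ and, by Lemma \ref{structure}(b), it avoids $U$. So $Y\subseteq P\cup B\cup F^*$ and $\varphi(a)\ge p$, a contradiction. A link from $a\in B$ to $z$ is excluded in the same way. In a link from $a\in P$ to $z$, more than $k-p$ vertices of $X$ lie in $A$. So $Y$ avoids $U$, and $\varphi(z)\ge p$, again a contradiction.

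The claim implies $|Q|\le p$, so \eqref{thetaB} gives $\theta_B\le0$. Using the definition of $\theta_B$, it also gives
\begin{equation}\label{rough}
\theta_B\le p^2-|B\sm S|-h(F).
\end{equation}

Now let $U^-=\{a\in U:h(a)<p\}$. Each $a\in U^-$ has $d_U(a)=h(a)$. Call $a\in U^-$ \emph{exceptional} if it has at least $k-p$ neighbors outside $Z$. By Lemma \ref{structure}(a), there is no link from a nonexceptional vertex of $U^-$ to another vertex of $U^-$. So the nonexceptional vertices form a clique. If there are $r$ of them, they contribute at most $r(s-r)\le\fl{s^2/4}$ to $\theta_U$.

An exceptional vertex $a$ has $\xi(a)\ge k/2$, so there are $O(1)$ of them, and $\theta_U\le O(1)$. Such a vertex has at least $k-\ell-O(k/C)\ge k/3$ neighbors in $(B\cup F)\sm S$. If one exists, then \eqref{rough} gives $\theta_B\le p^2-k/3$, and \eqref{final} contradicts \eqref{assume}. So there is none, and $\theta_U\le\fl{s^2/4}$.
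\end{proof}

\begin{lemma}\label{parity}
If $s\ge4$ is even and equality holds in Lemma \ref{count}, then $t$ is even and $s\equiv2\pmod4$.
\end{lemma}

\begin{proof}
Equality forces $d_U(a)=p$ for all $a\in L$. It forces $\theta_U=s^2/4$, and hence $h(a)\le p$ for all $a\in U$. It also forces $\theta_B=0$. By \eqref{thetaB}, we then have $B\subseteq S$, $|Q|=p$, and $\varphi=0$ on $Q$. Since $p\ge2$, the claim about $Q$ gives $Q=P$. It follows that $e(B,P)=0$, that $e(F,U)=0$, and that $\varphi(z)=p$ for all $z\in B$.

We show that $B$ is complete to $U$. Let $z\in B$. The graph $G[B]$ has maximum degree at most $p$, and $|B\sm Z|=O(k/C)$. So there is $z'\in Z$ with $N_B(z')\subseteq Z$ whose distance from $z$ in $G[B]$ exceeds $3$. In a link $(X,Y)$ between $z$ and $z'$, each vertex of $Y$ has at least $k-p$ neighbors in $U$, so $Y\subseteq B$. If $Y\subseteq N(z)$, then $d_B(z)=p=\varphi(z)$, so $N_A(z)=U$. If $Y\subseteq N(z')$, then $Y\subseteq Z$ and $X\subseteq U\cup B$. The distance condition then gives $X=U$, so again $N_A(z)=U$.

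Thus $G[B]$ is $p$-regular. Since $P\cup B$ is complete to $U$, the number $j=k-p-|B|$ is nonnegative. A vertex of $L\cap S$ has no neighbor in $U\sm W$. So by Lemma \ref{structure}(c), each $x\in U\sm W$ has exactly $j$ neighbors in $U\cap S$.

Suppose that $j\ge1$. We have $|U\cap S|=O(k/C)$, and each vertex of $U\sm(S\cup W)$ has at most $p$ neighbors in $U$. So two nonadjacent vertices $x,x'\in U\sm(S\cup W)$ have a common neighbor $b\in U\cap S$. Let $(X,Y)$ be a link, say from $x$ to $x'$. Since $|N(x)\sm Z|\le\ell+O(k/C)$, Lemma \ref{structure}(a) gives $Y=N_U(x')$, so $b\in Y$. A vertex of $X\cap(L\cup U)$ is adjacent to $x$ and to all of $Y$. It therefore has more than $p$ neighbors in $U$, and must lie in $U\cap S$. Hence $X\subseteq S$. Then $X=N_S(x)$ contains $b$, although $X$ and $Y$ are disjoint.

So $j=0$. Then $|B|=k-p$, and $h(a)=d_U(a)$ for all $a\in U$. The degree sums of $G[B]$ and $G[U]$ are $p(k-p)$ and $pk-s^2/4$. Both are even and $p$ is odd, so $k$ and $s^2/4$ are odd.
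\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{upper}, it remains to show that $D(G)\le D^*$ for every $K_{s,t}$-saturated graph $G$. Since $D^*\ge\fl{t^2/4}$, we may assume \eqref{assume}. If $s$ is odd, if $s=2$, or if $s\equiv2\pmod4$ and $t$ is even, then the bound in Lemma \ref{count} equals $D^*$. If $s\equiv0\pmod4$, that bound is $D^*+1$, and Lemma \ref{parity} excludes equality. In the remaining case $\varepsilon=1$, the bound is $D^*+2$, and Lemma \ref{parity} again excludes equality. Here $k$ is even, so $D(G)$ and $D^*$ are both even, and $D(G)\le D^*$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BFP} T. Bohman, M. Fonoberova, and O. Pikhurko, The saturation function of complete partite graphs, \emph{J. Comb.} 1 (2010), 149--170.
\bibitem{C} Y.-C. Chen, Minimum $K_{2,3}$-saturated graphs, \emph{J. Graph Theory} 76 (2014), 309--322.
\bibitem{survey} B. L. Currie, J. R. Faudree, R. J. Faudree, and J. R. Schmitt, A survey of minimum saturated graphs, \emph{Electron. J. Combin.}, Dynamic Survey DS19, second edition, 2021.
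\bibitem{EHM} P. Erd\H{o}s, A. Hajnal, and J. W. Moon, A problem in graph theory, \emph{Amer. Math. Monthly} 71 (1964), 1107--1110.
\bibitem{ER} P. Erd\H{o}s and R. Rado, Intersection theorems for systems of sets, \emph{J. London Math. Soc.} 35 (1960), 85--90.
\bibitem{HLSZ} S. Huang, H. Lei, Y. Shi, and J. Zhang, The saturation number of $K_{3,3}$, \emph{Discrete Math.} 347 (2024), 113794.
\bibitem{KT} L. K\'aszonyi and Zs. Tuza, Saturated graphs with minimal number of edges, \emph{J. Graph Theory} 10 (1986), 203--210.
\bibitem{KST} T. K\H{o}v\'ari, V. T. S\'os, and P. Tur\'an, On a problem of K. Zarankiewicz, \emph{Colloq. Math.} 3 (1954), 50--57.
\bibitem{MPT} A. Mohammadian, M. Poursoltani, and B. Tayfeh-Rezaie, On saturation numbers of complete multipartite graphs and even cycles, arXiv:2506.09767.
\bibitem{O} L. T. Ollmann, $K_{2,2}$ saturated graphs with a minimal number of edges, in \emph{Proc. Third Southeastern Conference on Combinatorics, Graph Theory, and Computing}, 1972, 367--392.
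\bibitem{PS} O. Pikhurko and J. Schmitt, A note on minimum $K_{2,3}$-saturated graphs, \emph{Australas. J. Combin.} 40 (2008), 211--215.
\bibitem{T} Zs. Tuza, $C_4$-saturated graphs of minimum size, \emph{Acta Univ. Carolin. Math. Phys.} 30 (1989), 161--167.
\end{thebibliography}

\end{document}
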